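\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fT}{\mathfrak{T}}

\begin{document}

\title{On the Exact Capacity of $X$-Secure $T$-Private Linear Computation\\ and Secure Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of $X$-secure $T$-private retrieval and linear computation with graph based replicated storage is known in the limit of infinitely many messages. This work removes that limit for linear computation over large fields, in the model of Jia and Jia where each symbol of the result has its own random coefficients. When $N$ servers all hold shares of $K$ messages, the capacity is shown to be
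\[
\max\left\{\frac{N-X}{NK},\ \frac{N-X-T}{N}\right\}
\]
for all $N>X$, $K$ and $T$, and the whole region of per-server downloads is determined. No scheme, linear or not, improves on time sharing between downloading everything and the asymptotically optimal scheme. A converse for arbitrary storage and collusion patterns is also given. For symmetric storage with replication factor $\rho>X+T$, it shows that the capacity equals its asymptotic value as soon as each message set has $(\rho-X)/(\rho-X-T)$ messages. The same argument settles the capacity of secure distributed batch matrix multiplication whenever the inner dimension is a large enough constant multiple of the outer dimensions. For example, if $N\geq 3X$, the capacity is exactly $1-2X/N$ for inner products of every length $K\geq 2$, and for products of $n\times K$ and $K\times n$ matrices with $K\geq 14n$. The converse adapts density restoration, an idea from communication complexity, to show that any part of the result that leaks to colluding servers is paid for by downloading raw data.
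\end{abstract}

\newpage
\section{Introduction}
Private information retrieval (PIR) allows a user to obtain one of $K$ messages from $N$ servers while hiding which one is wanted \cite{Chor}. Its capacity, the largest number of desired bits per downloaded bit, was found in \cite{SJ_PIR}. It has since been determined with $T$ colluding servers \cite{SJ_TPIR}, with arbitrary collusion patterns \cite{YLK}, and for computing a fixed linear combination of the messages \cite{SJ_PC}. Once the data must also be kept secret from any $X$ servers, exact formulas become scarce, and the general results concern the limit $K\to\infty$. In that limit the capacity is $1-(X+T)/N$ \cite{JSJ}. For the graph based storage of Raviv, Tamo and Yaakobi \cite{RTY}, where each set of messages is available to only some of the servers, Jia and Jafar \cite{JJ_G} bounded the limit by a linear program and suggested that the bound might always be tight. They also identified private computation as a tool that optimal schemes would need.

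The closest earlier work is that of H.~Jia and Z.~Jia \cite{JiaJia}, who proved this conjecture. They did so by finding the asymptotic capacity of $X$-secure $T$-private linear computation with graph based replicated storage (GXSTPLC), in which the user privately draws uniform coefficients for each symbol of the result. For finitely many messages they found the capacity only when $T=0$. There is a similar gap in secure distributed batch matrix multiplication (SDBMM) \cite{ChangTandon,Kakar,JJ_SDBMM}, where two secret shared matrices are multiplied by the servers. There the rate $1-2X/N$ is achievable. Jia and Jafar \cite{JJ_SDBMM} showed that outer products admit the higher rate $1-X/N$, and that the capacity for inner products tends to $1-2X/N$ as the length tends to infinity. Fosli, Ishai, Kolobov and Wootters \cite{FIKW} proved that \emph{linear} homomorphic secret sharing schemes for quadratic polynomials cannot exceed $1-2X/N$, and they gave nonlinear schemes that do. To our knowledge, no earlier converse for general schemes meets this rate at finite dimensions.

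The asymptotic converses share one obstacle. They show that the answers of $T$ colluding servers say little about the desired result, where ``little'' vanishes as $K\to\infty$. It cannot be made zero, because a scheme is free to send part of the raw data. In PIR such leaks are profitable, and they keep the capacity above its limit for every finite $K$ \cite{SJ_PIR}. An exact converse must therefore weigh what a leak saves against what it costs, for arbitrary nonlinear answers.

This work gives such a converse for linear computation over large fields. Our first result is the exact capacity, and the exact region of downloads, under full replication, for every number of messages and all security and privacy thresholds. Our second result is a converse for arbitrary storage and collusion patterns. It contains the linear program of \cite{JJ_G} as its limit, and it is tight for every collusion pattern when there is one message set and $X=0$. Our third result covers symmetric storage patterns and matrix valued data. It shows that the asymptotic capacity is already the exact capacity beyond an explicit threshold on $K$, and it yields the capacity of SDBMM when the inner dimension is a large enough constant multiple of the outer ones. The achievable rates used here were known. What is new is the converse, whose idea and sources are described in Section \ref{sec:idea}. We do not determine the finite-$K$ capacity of PIR itself, of every storage pattern, or of multiplying square matrices.

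\emph{Notation:} We write $[N]=\{1,\dots,N\}$, $(x)^+=\max(x,0)$, and $A_{\mathcal I}=(A_i)_{i\in\mathcal I}$. Logarithms and entropies are to base $q$. Random variables take finitely many values. An empty sum is zero.

\section{Problem Statement}
There are $N$ servers and $M$ message sets. Fix positive integers $a$ and $b$. Message set $m$ is a batch $W_m=(W_{m,1},\dots,W_{m,L})$ of matrices $W_{m,\ell}\in\F_q^{K_m\times b}$, where $K_m\geq a$. The $k$-th rows of these matrices form the $k$-th message of the set. All entries are independent and uniform. The batch length $L$ is chosen by the scheme.

Set $m$ may be stored at the servers in $\cR_m\subset[N]$. Let $\rho_m=|\cR_m|$ and $\rho_{\min}=\min_m\rho_m$, and assume $\rho_{\min}>X$. The set is encoded into shares $S_m=(S_{m,n})_{n\in\cR_m}$, and Server $n$ holds $S_{m,n}$. The pairs $(W_m,S_m)$, $m\in[M]$, are independent of each other. There is no limit on the size of a share. We require
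\begin{align}
\text{[$X$-Security]}&& I\big(W_m;(S_{m,n})_{n\in\cX}\big)&=0, &&\forall m\in[M],\ \cX\subset\cR_m,\ |\cX|=X.\label{eq:sec}
\end{align}

The user draws independent uniform coefficient matrices $\Lambda_{m,\ell}\in\F_q^{a\times K_m}$, collectively denoted $\Lambda$, and wants $F=(F_1,\dots,F_L)$, where
\begin{align}
F_\ell=\sum_{m\in[M]}\Lambda_{m,\ell}W_{m,\ell}\in\F_q^{a\times b}.
\end{align}
The user sends a query $Q_n$ to Server $n$. The pair $(\Lambda,Q_{[N]})$ is independent of the messages and shares. For a nonempty family $\fT$ of subsets of $[N]$, called the collusion pattern, we require
\begin{align}
\text{[Privacy]}&& I(\Lambda;Q_{\cT})&=0, &&\forall\cT\in\fT.\label{eq:priv}
\end{align}
Unless stated otherwise, $\fT$ consists of all subsets of size $T$, where $0\leq T\leq N$. Server $n$ returns an answer $A_n$, which is an arbitrary function of $Q_n$ and of the shares that it holds.\footnote{The converse also allows the servers to use common randomness that is independent of everything else. It is then appended to the variable $\omega$ of Section \ref{sec:reduce}.} Decoding must satisfy
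\begin{align}
\text{[Correctness]}&& H(F\mid A_{[N]},Q_{[N]},\Lambda)&\leq \xi L.\label{eq:corr}
\end{align}
We consider sequences of schemes with $\xi\to0$. By Fano's inequality this includes decoding with vanishing error probability. The schemes that we construct have $\xi=0$.

The normalized download from Server $n$ and the rate are
\begin{align}
D_n=\frac{H(A_n\mid Q_n)}{abL},\qquad R=\frac{1}{D_1+\dots+D_N}.
\end{align}
Measuring the download by conditional entropy only strengthens the converse, and our schemes send answers of fixed length. The capacity $C_q$ is the supremum of the limiting rates of sequences of schemes over $\F_q$ with $\xi\to0$. The large field capacity is
\begin{align}
C=\limsup_{q\to\infty}C_q .
\end{align}
Wherever we determine $C$, that rate is achievable for every $q$, so the limit exists. Similarly, the download region $\cD^*$ consists of the tuples $(D_1,\dots,D_N)$ that bound from above the limiting downloads of some sequence of schemes with $q\to\infty$ and $\xi\to0$. Note that the numbers of messages $K_m$ stay fixed.

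Three cases of this model have been studied. The case $a=b=1$ is GXSTPLC \cite{JiaJia}. The case $a=L=1$ with $b$ unbounded, where the same coefficients apply to all symbols, is the private computation of \cite{SJ_PC} and \cite{JJ_G}. Finally, let $M=1$ and $\cR_1=[N]$, regard the queries as shares of the left factors $\Lambda_\ell$, and require decoding from the answers alone. This is SDBMM \cite{JJ_SDBMM}, with security level $T$ for the left factors and $X$ for the right factors. When $M=1$ we drop the index $m$.

\section{Results}
We begin with full replication.

\begin{theorem}\label{thm:exact}
Let $M=1$, $\cR_1=[N]$ and $b=1$. A tuple with $0\leq D_1\leq\dots\leq D_N$ belongs to $\cD^*$ if and only if, for some $\tau\geq0$,
\begin{align}
\sum_{n=1}^{N-X-T}\min(D_n,\tau)+\frac aK\sum_{n=1}^{N-X}(D_n-\tau)^+\geq1.\label{eq:region}
\end{align}
The capacity is
\begin{align}
C=\max\left\{\frac{a(N-X)}{NK},\ \frac{N-X-T}{N}\right\}.\label{eq:cap}
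\end{align}
\end{theorem}
Theorem \ref{thm:exact} is proved in Section \ref{proof:exact}. The first term in \eqref{eq:cap} is the rate of downloading all the data from secure storage. The second is the asymptotic capacity. The region has a water filling form: downloads up to the level $\tau$ are used for private computation, and the excess is used to fetch raw data.

The converse of Theorem \ref{thm:exact} follows from our second result, which holds for every storage pattern.

\begin{theorem}\label{thm:converse}
Let $b=1$, let the storage pattern and the collusion pattern $\fT$ be arbitrary, and let $(D_1,\dots,D_N)\in\cD^*$. Fix $m\in[M]$ and $\cX\subset\cR_m$ with $|\cX|=X$, and put $\cP=\cR_m\setminus\cX$. Then there are $\sigma\in[0,1]$ and $d_n\in[0,D_n]$, $n\in\cP$, such that
\begin{align}
\sum_{n\in\cP}(D_n-d_n)&\geq\frac{K_m}{a}\,\sigma,\label{eq:raw}\\
\sum_{n\in\cP\setminus\cT}d_n&\geq1-\sigma,\qquad\forall\cT\in\fT.\label{eq:lp}
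\end{align}
If $M=1$ and $X=0$, these conditions are also sufficient for membership in $\cD^*$.
\end{theorem}
Theorem \ref{thm:converse} is proved in Section \ref{proof:converse}. If $K_m\to\infty$ with bounded downloads, then \eqref{eq:raw} forces $\sigma\to0$ and \eqref{eq:lp} becomes the linear program of \cite{JJ_G}.

{\it Remark:} Take weights $y_\cT\geq0$, $\cT\in\fT$, and let $w_n=\sum_{\cT\not\ni n}y_\cT$. Splitting $D_n=d_n+(D_n-d_n)$ and using \eqref{eq:raw} and \eqref{eq:lp} gives
\begin{align}
\sum_{n\in\cP}w_nD_n\geq\min\Big\{\sum_{\cT}y_\cT,\ \frac{K_m}{a}\min_{n\in\cP}w_n\Big\}.\label{eq:weighted}
\end{align}
Under $T$-privacy with $\rho_m>X+T$, give equal weights to the $T$-subsets of $\cP$, scaled so that $w_n=1$. Then $\sum_\cT y_\cT=(\rho_m-X)/(\rho_m-X-T)$. Averaging \eqref{eq:weighted} over $\cX$ gives
\begin{align}
\sum_{n\in\cR_m}D_n\geq\min\left\{\frac{\rho_m}{\rho_m-X-T},\ \frac{K_m\rho_m}{a(\rho_m-X)}\right\}.\label{eq:sum}
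\end{align}
If $\rho_m\leq X+T$, some $\cT$ contains $\cP$, so $\sigma=1$ and \eqref{eq:sum} holds with only the second term.

Our third result concerns graph based storage and general $b$.

\begin{definition}
An exact cover is a family of weights $c_m\geq0$, nonzero only where $\rho_m=\rho_{\min}$, such that $\sum_{m:\,n\in\cR_m}c_m=1$ for every server $n$.
\end{definition}
The exact covers of \cite{JJ_G} are of this kind, so the symmetric storage patterns considered there, including full replication, have one.

\begin{theorem}\label{thm:cover}
Suppose that $\rho_{\min}>X+T$ and that $(c_m)$ is an exact cover. Define
\begin{align}
R_0=\frac{\rho_{\min}-X-T}{N},\qquad\theta=\frac{\rho_{\min}-X}{\rho_{\min}-X-T},\qquad K=\min\{K_m: c_m>0\}.
\end{align}
Then $C_q\geq R_0$ for every $q$, and the following statements hold.
\begin{enumerate}
\item If $b=1$ and $K\geq\theta a$, then $C=R_0$.
\item If $K\geq\theta(2a+3\beta)+4\beta$ for some real $\beta\geq b$, then for every $q$,
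\begin{align}
(1-7\epsilon)\,C_q\leq R_0,\qquad\text{where }\epsilon=\log_q\big(1+4b\,q^{\,b-1-\beta}\big).\label{eq:finiteq}
\end{align}
In particular, $C=R_0$.
\end{enumerate}
\end{theorem}
Theorem \ref{thm:cover} is proved in Section \ref{proof:cover}. Since $\beta$ may grow linearly with $K$, the error in \eqref{eq:finiteq} is exponentially small in $K\log_2q$ when the other parameters are fixed.

Every SDBMM scheme is a scheme in our model, and the scheme that achieves $R_0$ decodes from the answers alone (Lemma \ref{lemma:ach}). Theorem \ref{thm:cover} therefore gives the following.

\begin{corollary}\label{cor:sdbmm}
Consider SDBMM with $X_A$-secure left factors of size $a\times K$, $X_B$-secure right factors of size $K\times b$, and $N>X_A+X_B$. Let $\theta=(N-X_B)/(N-X_A-X_B)$. If $K\geq\theta(2a+3b)+4b$, or if $b=1$ and $K\geq\theta a$, then the large field capacity is
\begin{align}
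1-\frac{X_A+X_B}{N}.
\end{align}
\end{corollary}
The roles of the two factors can be exchanged by transposition. In \cite{JJ_SDBMM} the rate is normalized by the entropy of the products. Under the hypotheses above this entropy is $(1-o(1))abL$ as $q\to\infty$, so the two normalizations agree.

For $X_A=X_B=X\geq1$ and $N\geq3X$ we have $\theta\leq2$, which gives the two examples in the abstract. Together with the value $1-X/N$ for $K=1$ \cite{JJ_SDBMM}, this determines the capacity for inner products of every length in that range. It also shows that, over large fields, the bound of \cite{FIKW} for linear schemes holds for all schemes, already for the polynomial $x_1y_1+x_2y_2$.

\subsection{Examples}\label{sec:examples}
In these examples $a=1$, and $b=1$ except in the last one.
\begin{enumerate}
\item Let $M=1$, $N=2$, $X=0$, $T=1$ and $K\geq2$. For $D_1\leq D_2$, condition \eqref{eq:region} becomes $D_1+(D_2-D_1)/K\geq1$. The corner points of $\cD^*$ are $(0,K)$, $(1,1)$ and $(K,0)$, and $C=1/2$ for every $K\geq2$.

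\item Let $M=1$, $N=3$ and $X=T=1$. Then $C=1/3$ for every $K\geq2$. In contrast, the capacity for retrieving one of $K=2$ messages is $4/9$ \cite{JSJ}.

\item An exact cover is not necessary. Take $X=0$, $T=1$ and the pattern $\cR_1=\{1,3,4\}$, $\cR_2=\{3,4,5\}$, $\cR_3=\{2,3,5\}$ from \cite{JJ_G}, which has no exact cover. Let all $K_m\geq3$. Apply \eqref{eq:weighted} to set $1$ with $y_{\{3\}}=2/3$, $y_{\{4\}}=1/3$, to set $2$ with $y_{\{3\}}=y_{\{4\}}=y_{\{5\}}=1/6$, and to set $3$ with $y_{\{3\}}=2/3$, $y_{\{5\}}=1/3$. This gives
\[
D_1+\tfrac13D_3+\tfrac23D_4\geq1,\qquad\tfrac13(D_3+D_4+D_5)\geq\tfrac12,\qquad D_2+\tfrac13D_3+\tfrac23D_5\geq1.
\]
The sum is $\sum_nD_n\geq5/2$. The rate $2/5$ is achievable by Lemma \ref{lemma:ach}, so $C=2/5$.

\item The limit $q\to\infty$ is needed for equality. In the setting of Example 1, ask the two servers for $zW_\ell$ and $(z+\Lambda_\ell)W_\ell$, with a fresh uniform row vector $z$ for each $\ell$. Each requested vector is zero with probability $q^{-K}$, so $D_1=D_2=1-q^{-K}$ and $C_q>1/2$.

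\item Some restriction on $b$ is needed as well. Let $N=K=2$, $X=0$, $T=1$, $L=1$ and $b=4$. The following is a version of the schemes of \cite{SJ_PIR,SJ_PC}. Choose a basis $\lambda,\lambda'$ of row vectors, with $\lambda=\Lambda$ unless $\Lambda=0$, and a uniformly random basis $g_1,\dots,g_4$ of $\F_q^4$. Server $1$ returns $Wg_1$ and $\lambda Wg_3+\lambda'Wg_2$. Server $2$ returns $Wg_2$ and $\lambda Wg_4+\lambda'Wg_1$. Server $1$ is sent $g_1$ and the $4\times2$ matrix $g_3\lambda+g_2\lambda'$. Whatever $\Lambda$ is, these are three uniformly random independent columns, and the same holds at Server $2$. The user recovers $\lambda Wg_i$ for all four $i$ from six symbols, so $C\geq2/3>1/2$.
\end{enumerate}

\subsection{Converse Structure inspired by Density Restoration}\label{sec:idea}
This subsection is informal. Take $M=1$, $X=0$ and $a=b=1$, and call the index $\ell$ an instance. If the answers of a colluding set $\cT$ were independent of $F$, the other servers would have to supply all $L$ symbols, and the asymptotic bound would be exact. So we ask how $A_\cT$ can reveal anything about $F$.

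The queries $Q_\cT$ are independent of $\Lambda$. From the point of view of $\cT$, the symbol $F_\ell=\Lambda_\ell W_\ell$ is therefore a random hash of $W_\ell$, with a fresh seed for each instance. Such hashes are nearly uniform unless some instances have so little entropy left that their hashes determine them. The user sees both $A_\cT$ and the hashes. Hence \emph{a leak to $\cT$ means that the user learns some instances completely}, and each of them accounts for $K$ downloaded symbols.

We would like to set those instances aside and argue that the others do not leak. However, conditioning on them may cause further leaks. We avoid this by choosing, in one step, a set of instances that is as large as possible among those that the answers nearly determine. The set depends on the data and on all the queries, and so on $\Lambda$. But a subset of $[L]$ carries at most $L$ bits, which is negligible next to $L$ symbols of a large field. For $b>1$, subsets are replaced by subspaces of columns. Describing a subspace costs about $b$ symbols per dimension, and this is why Theorem \ref{thm:cover} asks that $K$ exceed a multiple of $b$.

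Fixing an extremal set of blocks, so that the remaining blocks have high entropy, is the density restoring step of lifting theorems in communication complexity \cite{GLMWZ,GPW} and of presampling arguments in cryptography \cite{CDGS}. The collision count in Lemma \ref{lemma:hash} is that of the leftover hash lemma \cite{ILL}. Removing $X$ servers by conditioning on their shares follows \cite{JSJ}, and conditioning on the other message sets follows \cite{JJ_G}. Our addition is an entropic form of density restoration that charges the fixed blocks their full download, with no loss of a constant factor when $b=1$, and that serves all colluding sets at once.

\section{Proof of Theorem \ref{thm:exact}}\label{proof:exact}
For a given $\tau$, denote the two terms on the left of \eqref{eq:region} by
\begin{align}
\alpha_1=\sum_{n=1}^{N-X-T}\min(D_n,\tau),\qquad\alpha_2=\frac aK\sum_{n=1}^{N-X}(D_n-\tau)^+.
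\end{align}

\subsection{Proof of Achievability for Theorem \ref{thm:exact}}
Suppose $\alpha_1+\alpha_2\geq1$. Both $\min(D_n,\tau)$ and $(D_n-\tau)^+$ are nondecreasing in $n$. If $\alpha_1>0$, the numbers $\min(D_n,\tau)/\alpha_1$ therefore sum to at least $1$ over any $N-X-T$ servers, and part 1 of Lemma \ref{lemma:ach} achieves these downloads. If $\alpha_2>0$, the numbers $(D_n-\tau)^+/\alpha_2$ sum to at least $K/a$ over any $N-X$ servers, and part 2 achieves them.

Use the two schemes independently on fractions $\alpha_1/(\alpha_1+\alpha_2)$ and $\alpha_2/(\alpha_1+\alpha_2)$ of the batch, approximated by rationals. The download from Server $n$ tends to $D_n/(\alpha_1+\alpha_2)\leq D_n$. With all $D_n$ equal, the choices $\tau=0$ and $\tau=D_1$ give the two rates in \eqref{eq:cap}.

\subsection{Proof of Converse for Theorem \ref{thm:exact}}
Let the tuple belong to $\cD^*$. Apply Theorem \ref{thm:converse} with $\cP=[P]$, where $P=N-X$. If $P\leq T$, then \eqref{eq:lp} forces $\sigma=1$, and \eqref{eq:raw} is \eqref{eq:region} with $\tau=0$.

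Now let $P>T$. Let $\alpha$ be the sum of the $P-T$ smallest of $d_1,\dots,d_P$, and let $\tau$ be the largest of those $P-T$ numbers. By \eqref{eq:lp}, $\alpha\geq1-\sigma$. For $n\leq P-T$, the $n$-th smallest of the $d$'s is at most $\min(D_n,\tau)$. Hence $\alpha_1\geq\alpha$. We also have
\[
\sum_{n\leq P}d_n\geq\alpha+T\tau,\qquad\sum_{n\leq P}\min(D_n,\tau)\leq\alpha_1+T\tau.
\]
Together with \eqref{eq:raw}, these give
\begin{align}
\sum_{n\leq P}(D_n-\tau)^+=\sum_{n\leq P}(D_n-d_n)+\sum_{n\leq P}d_n-\sum_{n\leq P}\min(D_n,\tau)\geq\frac Ka\sigma-(\alpha_1-\alpha).
\end{align}
Since $a\leq K$, it follows that $\alpha_1+\alpha_2\geq\alpha_1+\sigma-(\alpha_1-\alpha)=\alpha+\sigma\geq1$. This proves \eqref{eq:region}.

For the capacity, take schemes with $q\to\infty$, $\xi\to0$ and rates tending to $C>0$. Their downloads are bounded, so a subsequence converges to a point of $\cD^*$ with sum $1/C$. The upper bound in \eqref{eq:cap} is then \eqref{eq:sum}. \hfill$\square$

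\section{Proof of Theorem \ref{thm:converse}}\label{proof:converse}
The first two subsections hold for all $a$ and $b$, and are used again for Theorem \ref{thm:cover}.

\subsection{Reduction to One Message Set}\label{sec:reduce}
Fix a scheme, a message set $m$ and a set $\cX\subset\cR_m$ of size $X$. Put $\cP=\cR_m\setminus\cX$, $Y=W_m$ and $K=K_m$.

We first separate the randomness of the shares from $Y$. Draw the shares $s$ of the servers in $\cX$ from their marginal distribution. Then, for every possible value $y$ of $Y$, draw a complete family of shares $S^y$ from the conditional distribution of $S_m$ given $(y,s)$. Let $\omega=(s,(S^y)_y)$. Draw $Y$ independently of $\omega$, and set $S_m=S^Y$. By \eqref{eq:sec}, the pair $(Y,S_m)$ has its original distribution. Generating it in this way, independently of the other message sets and of the user's variables, does not change the scheme. Define
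\begin{align}
Z=\big(\Lambda,Q_{[N]},\omega,(W_{m'},S_{m'})_{m'\neq m}\big),\qquad Z_\cT=\big(Q_\cT,\omega,(W_{m'},S_{m'})_{m'\neq m}\big).
\end{align}
The answers of the servers outside $\cP$ are functions of $Z$, and so is the contribution of the other message sets to $F$. For the rest of this section, write $A=A_\cP$, $\Lambda=(\Lambda_{m,\ell})_\ell$ and $F=(\Lambda_{m,\ell}Y_\ell)_\ell$. We then have the following properties.
\begin{enumerate}
\item[(P1)] $Y$ is uniform on $(\F_q^{K\times b})^L$ and independent of $Z$. The variable $\Lambda$ is uniform on $(\F_q^{a\times K})^L$ and is a function of $Z$. The answers $A$ are functions of $(Y,Z)$.
\item[(P2)] For each $\cT\in\fT$, the variable $Z_\cT$ is a function of $Z$ and is independent of $\Lambda$, by \eqref{eq:priv}. The answers $A_{\cT\cap\cP}$ are functions of $(Y,Z_\cT)$.
\item[(P3)] $H(F\mid A,Z)\leq\xi L$, and $H(A_n\mid Z)\leq abLD_n$ for all $n\in\cP$.
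\end{enumerate}

\subsection{Decomposition of the Download}
A \emph{window} is a tuple $V=(V_1,\dots,V_L)$ of subspaces of $\F_q^b$. Its size is $|V|=\sum_\ell\dim V_\ell$, and $V\subset U$ means that $V_\ell\subset U_\ell$ for all $\ell$. Regard each $Y_\ell$ as a linear map from $\F_q^b$ to $\F_q^K$, and let $Y[V]$ be the tuple of the restrictions of $Y_\ell$ to $V_\ell$. For a fixed window, $Y[V]$ is uniform on a set of $q^{K|V|}$ values. When $b=1$, a window is simply a set of instances.

Given a real number $\beta\geq b-1$, put
\begin{align}
\epsilon=\log\big(1+4b\,q^{\,b-1-\beta}\big).\label{eq:eps}
\end{align}

\begin{lemma}\label{lemma:main}
Assume (P1)--(P3), and let $\beta\geq b-1$ and $\eta>2\beta$. Then there are $v\in[0,b]$ and $h_n\in[0,abD_n]$, $n\in\cP$, such that
\begin{align}
\sum_{n\in\cP}(abD_n-h_n)&\geq(K-\eta)v,\label{eq:main1}\\
\sum_{n\in\cP\setminus\cT}h_n&\geq ab-(a+2\beta)v-(a+\beta)\frac{2\beta v+4\epsilon+\xi}{\eta-2\beta}-3\epsilon-\xi,\qquad\forall\cT\in\fT.\label{eq:main2}
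\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the extremal window.} Among the finitely many random windows $V$ that are functions of $(Y,Z)$, choose one that maximizes
\begin{align}
\Psi(V)=\eta\,\E|V|-H\big(V,Y[V]\ \big|\ A,Z\big).
\end{align}
Put $\Gamma=(V,Y[V])$ and $v=\E|V|/L$. The zero window has $\Psi=0$, so $H(\Gamma\mid A,Z)\leq\eta vL$.

For every fixed pair $(V_0,y_0)$, property (P1) gives
\[
\Pr\big(\Gamma=(V_0,y_0)\mid Z\big)\leq\Pr\big(Y[V_0]=y_0\mid Z\big)\leq q^{-K|V_0|}.
\]
Hence $H(\Gamma\mid Z)\geq KvL$, and therefore
\begin{align}
I(\Gamma;A\mid Z)\geq(K-\eta)vL.\label{eq:info}
\end{align}
Let $A_{<n}$ denote the answers of the servers in $\cP$ that precede $n$, and define
\[
h_n=\frac1L\,H(A_n\mid A_{<n},\Gamma,Z).
\]
By (P3), $h_n\leq abD_n$ and $H(A\mid Z)\leq abL\sum_{n\in\cP}D_n$. By the chain rule, $L\sum_nh_n=H(A\mid\Gamma,Z)$. So \eqref{eq:main1} follows from \eqref{eq:info}.

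\emph{Step 2: the servers outside $\cT$.} Fix $\cT\in\fT$ and let $G=(Z_\cT,A_{\cT\cap\cP},\Gamma)$. Conditioning each $h_n$ further on $A_{\cT\cap\cP}$ and applying the chain rule,
\begin{align}
L\sum_{n\in\cP\setminus\cT}h_n\geq H(A\mid G,Z)\geq I(F;A\mid G,Z)\geq H(F\mid G,Z)-\xi L.\label{eq:outside}
\end{align}
The last step uses (P3). It remains to bound $H(F\mid G,Z)$ from below.

\emph{Step 3: the window reveals little about the coefficients.} By (P2), the pair $(Y,G)$ is a function of $(Y,Z_\cT,V)$. By (P1) and (P2), $I(\Lambda;Y,Z_\cT)=0$ and $I(Y;Z\mid Z_\cT)=0$. Since $Z_\cT$ is part of $G$,
\begin{align}
I(\Lambda;Y,G)&\leq I(\Lambda;Y,Z_\cT,V)\leq H(V),\\
I(Y;Z\mid G)&\leq I(Y,G;Z\mid Z_\cT)\leq I(Y,V;Z\mid Z_\cT)\leq H(V).
\end{align}
Lemma \ref{lemma:count} gives $H(V)\leq(\beta v+\epsilon)L$.

Now apply Lemma \ref{lemma:hash}. It provides a window $U\supset V$ that is a function of $(Y,G)$, and hence of $(Y,Z)$. With $u=\E(|U|-|V|)/L$, the lemma and the bounds just obtained give
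\begin{align}
H(F\mid G,Z)\geq H\big(Y[U]\ \big|\ U,G\big)+a(b-v-u)L-(\beta u+2\beta v+3\epsilon)L.\label{eq:hashed}
\end{align}

\emph{Step 4: the answers nearly determine the larger window.} Let $\Gamma'=(U,Y[U])$. Given $\Gamma'$ and $Z$, the restriction of $F_\ell$ to $U_\ell$ is known, which leaves at most $a(b-\dim U_\ell)$ unknown symbols of $F_\ell$. Also, Lemma \ref{lemma:count} gives $H(U\mid G)\leq H(U\mid V)\leq(\beta u+\epsilon)L$. Therefore,
\begin{align}
H(\Gamma',F\mid G,Z)\leq(\beta u+\epsilon)L+H\big(Y[U]\ \big|\ U,G\big)+a(b-v-u)L.
\end{align}
Subtracting \eqref{eq:hashed}, we obtain
\begin{align}
H(\Gamma'\mid F,G,Z)\leq(2\beta u+2\beta v+4\epsilon)L.
\end{align}
The variable $G$ is a function of $(\Gamma,A,Z)$. Using (P3) once more,
\begin{align}
H(\Gamma'\mid A,Z)&\leq H(\Gamma\mid A,Z)+H(F\mid A,Z)+H(\Gamma'\mid F,G,Z)\\
&\leq H(\Gamma\mid A,Z)+(\xi+2\beta u+2\beta v+4\epsilon)L.\label{eq:grow}
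\end{align}

\emph{Step 5: the larger window is not much larger.} By the choice of $V$ we have $\Psi(U)\leq\Psi(V)$, that is, $\eta uL\leq H(\Gamma'\mid A,Z)-H(\Gamma\mid A,Z)$. With \eqref{eq:grow} this gives
\begin{align}
u\leq\frac{2\beta v+4\epsilon+\xi}{\eta-2\beta}.
\end{align}
Substitute this into \eqref{eq:hashed} and drop the nonnegative term $H(Y[U]\mid U,G)$. Combined with \eqref{eq:outside}, the result is \eqref{eq:main2}.
\end{proof}

\subsection{Passing to the Limit}
Let $b=1$, and take a sequence of schemes that witnesses $(D_1,\dots,D_N)\in\cD^*$. For each scheme apply Lemma \ref{lemma:main} with $\beta=0$, so that $\epsilon=\log_q5$, and with $\eta=\sqrt{\epsilon+\xi}$. Along the sequence, $\epsilon$, $\xi$ and $\eta$ tend to zero, and so does $(4\epsilon+\xi)/\eta\leq4\eta$. The numbers $v$ and $h_n$ are bounded, so along a subsequence $v\to\sigma$ and $h_n/a\to d_n\leq D_n$. After division by $a$, inequalities \eqref{eq:main1} and \eqref{eq:main2} become \eqref{eq:raw} and \eqref{eq:lp} in the limit.

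For sufficiency, let $M=1$ and $X=0$. On a fraction $\sigma$ of the batch, use part 2 of Lemma \ref{lemma:ach} with downloads $(D_n-d_n)/\sigma$. On the remaining fraction, use part 1 with downloads $d_n/(1-\sigma)$. A part whose fraction is zero is omitted. Conditions \eqref{eq:raw} and \eqref{eq:lp} are exactly the hypotheses of these two parts. \hfill$\square$

\section{Proof of Theorem \ref{thm:cover}}\label{proof:cover}
Write $\rho=\rho_{\min}$. Every set $\cR_m\setminus(\cX\cup\cT)$ has at least $\rho-X-T$ elements. So part 1 of Lemma \ref{lemma:ach} applies with $D_n=1/(\rho-X-T)$ for all $n$, which shows that $C_q\geq R_0$.

Summing the defining equation of the exact cover over $n$ gives $\sum_mc_m=N/\rho$. It also gives
\begin{align}
\sum_{n\in[N]}D_n=\sum_{m\in[M]}c_m\sum_{n\in\cR_m}D_n.\label{eq:coversum}
\end{align}
If $b=1$ and $K\geq\theta a$, then \eqref{eq:sum} bounds each inner sum with $c_m>0$ from below by $\rho/(\rho-X-T)$. Thus $\sum_nD_n\geq1/R_0$ throughout $\cD^*$. As at the end of Section \ref{proof:exact}, this proves statement 1.

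For statement 2, fix any scheme over $\F_q$, a set $m$ with $c_m>0$, and $\cX\subset\cR_m$ of size $X$. Apply Lemma \ref{lemma:main} with $\eta=4\beta$. Since $\beta\geq1$, we have $(a+\beta)/(2\beta)\leq ab$. So \eqref{eq:main2} implies
\begin{align}
\sum_{n\in\cP\setminus\cT}h_n\geq ab(1-7\epsilon-2\xi)-(2a+3\beta)v.
\end{align}
Average this over the $T$-subsets $\cT$ of $\cP$. The left side becomes $\theta^{-1}\sum_{n\in\cP}h_n$. Multiplying by $\theta$ and adding \eqref{eq:main1},
\begin{align}
ab\sum_{n\in\cP}D_n&\geq\theta ab(1-7\epsilon-2\xi)+\big(K_m-4\beta-\theta(2a+3\beta)\big)v\\
&\geq\theta ab(1-7\epsilon-2\xi),
\end{align}
where the last step uses the hypothesis on $K$. Averaging over $\cX$ gives
\[
\sum_{n\in\cR_m}D_n\geq\frac{\rho}{\rho-X-T}(1-7\epsilon-2\xi).
\]
By \eqref{eq:coversum}, $\sum_nD_n\geq(1-7\epsilon-2\xi)/R_0$. Letting $\xi\to0$ proves \eqref{eq:finiteq}, and $\epsilon\to0$ as $q\to\infty$. \hfill$\square$

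\section{Conclusion}
Over large fields, and with fresh coefficients for each symbol, fully replicated secure and private linear computation admits only two useful strategies: download the data, or use the asymptotically optimal scheme. The gains that a finite number of messages brings in PIR are absent. Examples 4 and 5 show two ways in which they return, through a small field or through reuse of the coefficients. The same converse gives the exact capacity of symmetric graph based storage, and of secure matrix multiplication, beyond explicit finite thresholds.

Three questions remain. The first is the exact capacity for storage patterns where \eqref{eq:weighted} does not match the asymptotic linear program. The second is the best threshold on $K$ in Corollary \ref{cor:sdbmm} when $b>1$. Our converse gives the user the left factors, so it cannot reach square matrices, and a proof for that case would have to use the user's ignorance of both factors. The third is whether a similar exact statement holds for products of three or more secret factors.

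\appendix
\section{Lemmas}
The first lemma restates known achievability results. For threshold patterns, part 1 with $a=b=1$ is due to \cite{JiaJia}, and the rate for SDBMM is in \cite{JJ_SDBMM}. We give a short proof that covers every case we use. It is based on replicated secret sharing \cite{ISN}, applied as in \cite{FIKW}.

\begin{lemma}\label{lemma:ach}
Let $D_1,\dots,D_N\geq0$. Under either condition below, over any field $\F_q$, there are schemes with $\xi=0$ whose downloads are arbitrarily close to $(D_1,\dots,D_N)$.
\begin{enumerate}
\item $\sum_{n\in\cR_m\setminus(\cX\cup\cT)}D_n\geq1$ for all $m$, all $\cX\subset\cR_m$ of size $X$, and all $\cT\in\fT$. In this case $F$ is decoded from the answers alone.
\item $M=1$ and $\sum_{n\in\cR_1\setminus\cX}D_n\geq K/a$ for all $\cX\subset\cR_1$ of size $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $W_m=\sum_\cX W_m^\cX$, with one term for each $X$-subset of $\cR_m$, the terms being uniform subject to their sum. Give $W_m^\cX$ to the servers in $\cR_m\setminus\cX$. Every $X$-subset misses one term, so \eqref{eq:sec} holds. In the same way, write $\Lambda=\sum_{\cT\in\fT}\Lambda^\cT$ and send $\Lambda^\cT$ to the servers outside $\cT$, so that \eqref{eq:priv} holds. Then
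\[
F=\sum_{m,\cX,\cT}z^{m,\cX,\cT},\qquad z^{m,\cX,\cT}_\ell=\Lambda^\cT_{m,\ell}W^\cX_{m,\ell},
\]
and $z^{m,\cX,\cT}$ is known to every server in the set $e=\cR_m\setminus(\cX\cup\cT)$.

Choose a large integer $t$, put $t_n=\lceil tD_n\rceil$, and choose $s$ with $q^s\geq\sum_nt_n$. Let $[G_1\ \cdots\ G_N]$ be a Vandermonde matrix over $\F_{q^s}$ with $t$ rows and distinct nodes, in which $G_n$ has $t_n$ columns. Under condition 1, each set $e$ has $\sum_{n\in e}t_n\geq t$. So there are linear maps $\phi_{e,n}$ with $\sum_{n\in e}G_n\phi_{e,n}(z)=z$ for all $z\in\F_{q^s}^t$.

Let $L$ be a multiple of $st$, and cut each $z^{m,\cX,\cT}$ into blocks in $\F_q^{st}\cong\F_{q^s}^t$. For each block, Server $n$ returns the sum of $\phi_{e,n}(z^{m,\cX,\cT})$ over all terms whose set $e$ contains $n$. Multiplying these answers by $G_n$ and summing over $n$ gives the corresponding block of $F$. The normalized download is at most $t_n/t$.

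For part 2, send no queries, and apply the same construction to the sum $W=\sum_\cX W^\cX$ with $aD_n/K$ in place of $D_n$. The user obtains all $KbL$ symbols of $W$ and computes $F$.
\end{proof}

The next two lemmas use Gibbs' inequality in the following form. If $r(x\mid y)\geq0$ and $\sum_xr(x\mid y)\leq1$ for each $y$, then $H(\mathsf X\mid\mathsf Y)\leq\E[-\log r(\mathsf X\mid\mathsf Y)]$ for any random variables $\mathsf X,\mathsf Y$. In both lemmas $\beta\geq b-1$, and $\epsilon$ is given by \eqref{eq:eps}.

\begin{lemma}\label{lemma:count}
For every fixed window $V$,
\begin{align}
\sum_{U\supset V}q^{-\beta(|U|-|V|)}\leq q^{\epsilon L}.\label{eq:count}
\end{align}
Consequently, random windows $V\subset U$ satisfy $H(U\mid V)\leq\beta\,\E(|U|-|V|)+\epsilon L$ and $H(V)\leq\beta\,\E|V|+\epsilon L$.
\end{lemma}
\begin{proof}
For $j\geq1$, a space of dimension at most $b$ has at most
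\[
q^{j(b-j)}\prod_{i\geq1}(1-q^{-i})^{-1}\leq4q^{j(b-1)}
\]
subspaces of dimension $j$. Apply this to $\F_q^b/V_\ell$. The sum in \eqref{eq:count} is a product over $\ell$, and each factor is at most $1+4\sum_{j=1}^bq^{j(b-1-\beta)}\leq q^\epsilon$. The bound on $H(U\mid V)$ is Gibbs' inequality with $r(U\mid V)=q^{-\beta(|U|-|V|)-\epsilon L}$ for $U\supset V$. The bound on $H(V)$ is the case in which the smaller window is zero.
\end{proof}

\begin{lemma}\label{lemma:hash}
Let $Y\in(\F_q^{K\times b})^L$, $G$ and $Z$ be jointly distributed in any way. Let $\Lambda$ be a function of $Z$ that is uniform on $(\F_q^{a\times K})^L$, and let $F=(\Lambda_\ell Y_\ell)_\ell$. Let $V$ be a random window such that $(V,Y[V])$ is a function of $G$. Then there is a window $U\supset V$, which is a function of $(Y,G)$, such that
\begin{align}
H(F\mid G,Z)\geq{}&H\big(Y[U]\ \big|\ U,G\big)+a\big(bL-\E|U|\big)-\beta\,\E\big(|U|-|V|\big)-\epsilon L\notag\\
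&-I(Y;Z\mid G)-I(\Lambda;Y,G).
\end{align}
\end{lemma}
\begin{proof}
Let $\mu_g$ be the conditional distribution of $Y$ given $G=g$. For pairs $(y,g)$ of positive probability, define
\[
p(y,g,\lambda)=\mu_g\{y':\lambda_\ell y'_\ell=\lambda_\ell y_\ell\ \forall\ell\},
\]
and let $\bar p(y,g)$ be the average of $p(y,g,\lambda)$ over a uniform $\lambda$.

Fix $(g,z)$, which determines $\lambda$. Apply the map $y\mapsto(\lambda_\ell y_\ell)_\ell$ both to the distribution of $Y$ given $(g,z)$ and to $\mu_g$. This does not increase their relative entropy. Averaging over $(g,z)$ gives
\[
\E\log\frac{\Pr(F\mid G,Z)}{p(Y,G,\Lambda)}\leq I(Y;Z\mid G),
\]
where $\Pr(F\mid G,Z)$ is the conditional probability of the realized value of $F$. Next, $\Pr(\Lambda=\lambda)\,p(y,g,\lambda)/\bar p(y,g)$ is a probability distribution in $\lambda$. Gibbs' inequality for $H(\Lambda\mid Y,G)$ therefore gives
\[
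\E\log\frac{p(Y,G,\Lambda)}{\bar p(Y,G)}\leq I(\Lambda;Y,G).
\]
Adding the two inequalities,
\begin{align}
H(F\mid G,Z)\geq\E[-\log\bar p(Y,G)]-I(Y;Z\mid G)-I(\Lambda;Y,G).\label{eq:collision}
\end{align}

We now bound $\bar p$. Given $y$ and $y'$, let $U'$ be the window with $U'_\ell=\ker(y'_\ell-y_\ell)$. The probability over a uniform $\lambda$ that $\lambda_\ell y'_\ell=\lambda_\ell y_\ell$ for all $\ell$ is $q^{-a(bL-|U'|)}$. If $y$ and $y'$ both lie in the support of $\mu_g$, they agree on $V$, so $U'\supset V$. Grouping the values $y'$ by $U'$ and using \eqref{eq:count},
\begin{align}
\bar p(y,g)&\leq\sum_{U'\supset V}\mu_g\{y':y'[U']=y[U']\}\;q^{-a(bL-|U'|)}\\
&\leq q^{\epsilon L}\max_{U'\supset V}\ \mu_g\{y':y'[U']=y[U']\}\;q^{-a(bL-|U'|)+\beta(|U'|-|V|)}.\label{eq:max}
\end{align}
Let $U=U(y,g)$ attain the maximum, with ties broken by a fixed rule. For each fixed $g$ and each fixed window $U'$, the numbers $\mu_g\{y':y'[U']=\cdot\,\}$ form a probability distribution. So Gibbs' inequality gives
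\[
\E\big[-\log\mu_G\{y':y'[U]=Y[U]\}\big]\geq H\big(Y[U]\ \big|\ U,G\big).
\]
Taking logarithms and expectations in \eqref{eq:max}, and substituting into \eqref{eq:collision}, proves the lemma.
\end{proof}

\end{document}
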